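\documentclass[a4paper]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\del}{\partial}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{theorem}[de]{Theorem}
\newtheorem{cor}[de]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[de]{Remark}

\title{Hearing a ball from the outside in dimension $4k+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether a ball can be recognized from the resonances of the Dirichlet Laplacian in its exterior, as it can in dimension three. We prove that it can in every dimension $d\equiv1\pmod 4$, $d\ge5$, among all smooth obstacles with connected complement. The proof traps the Newtonian capacity of the unknown obstacle between two new sharp isoperimetric inequalities.
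\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the following question:
\begin{quote}
\emph{If an obstacle in $\R^d$ has the same Dirichlet resonances as a ball, must it be a translate of that ball?}
\end{quote}
For a bounded drum the corresponding question is easy: the eigenvalues determine the volume and the surface area, and the isoperimetric inequality does the rest. Resonances carry less information. In odd dimensions they fix the scattering determinant only up to a polynomial phase, and the volume is one of the coefficients of that polynomial.

Hassell and Zworski \cite{HZ} overcame this difficulty for $d=3$, and Christiansen \cite{Chr} did so in all odd dimensions for the Neumann condition. As far as we know, the Dirichlet problem has remained open in every odd dimension $d\ge5$. We solve it for $d=5,9,13,\dots$, with no assumption of symmetry, convexity or connectedness on the obstacle. {\bf We do not settle the dimensions $d=7,11,15,\dots$}; what we can prove there is stated in Appendix \ref{app}.

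\subsection{Resonances}\label{sec:res}
Throughout, $d\ge5$ is odd. An \emph{obstacle} $\cO\subset\R^d$ is the closure of a non-empty bounded open set with $C^\infty$ boundary, such that $\Omega:=\R^d\setminus\cO$ is connected. We write $B_\rho$ for the closed ball of radius $\rho$ about the origin, and $|\cdot|$ for volume or surface measure.

\begin{de}[Resonance]
Let $\Delta_\Omega$ be the Dirichlet Laplacian in $\Omega$. The resolvent $(-\Delta_\Omega-\lambda^2)^{-1}\colon L^2_{\rm comp}\to L^2_{\rm loc}$ continues meromorphically from $\operatorname{Im}\lambda>0$ to $\C$. Its poles, which lie in $\operatorname{Im}\lambda<0$, are the \emph{resonances} of $\cO$. Their collection, counted with multiplicity, is denoted by $\Res(\cO)$.
\end{de}

Let $S(\lambda)$ be the scattering matrix of $\cO$, acting on $L^2(\Sp^{d-1})$, and let $\tau(\lambda):=\det S(\lambda)$; see \cite[Ch.~4]{DZ}. On the real line $|\tau|=1$ and $\tau(0)=1$, and we use the continuous logarithm with $\log\tau(0)=0$. We rely on two published results.

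\smallskip
\emph{(i) Factorization} (\cite{Zw}; see also \cite{HZ,Chr}). If $P$ is the canonical product of genus $d$ with zeros $\Res(\cO)$, then there is a polynomial $g$ such that
\begin{equation}\label{eq:fact}
\tau(\lambda)=e^{ig(\lambda)}\,\frac{P(-\lambda)}{P(\lambda)}.
\end{equation}
In particular, if $\operatorname{Im}\lambda>0$ and $\tau(\lambda)=0$, then $-\lambda$ is a resonance.

\smallskip
\emph{(ii) Weyl law} (\cite{Mel}). As $\lambda\to+\infty$,
\begin{equation}\label{eq:weyl}
\frac1{2\pi i}\log\tau(\lambda)=-\frac{|B_1|\,|\cO|}{(2\pi)^d}\,\lambda^d+o(\lambda^{d}).
\end{equation}

\subsection{Capacity and a substitute for the volume}\label{sec:cap}
Let $u$ be the capacitary potential of $\cO$: it is continuous on $\R^d$, equal to $1$ on $\cO$, harmonic in $\Omega$, and zero at infinity. Thus $0<u<1$ in $\Omega$. The \emph{equilibrium measure} $\mu:=-\Delta u$ is a positive measure with smooth density on $\del\cO$, and
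\[
\Capa(\cO):=\int_{\R^d}|\nabla u|^2\,dx=\mu(\del\cO),\qquad \Capa(B_\rho)=(d-2)|\Sp^{d-1}|\rho^{d-2}.
\]
The \emph{capacity radius} $r(\cO)$ is the radius of the ball with the same capacity as $\cO$.

Similarly, let $h_j$ be the continuous function which equals $x_j$ on $\cO$, is harmonic in $\Omega$, and is zero at infinity. The vector field $\phi$ with components $\phi_j:=\frac12(x_ju-h_j)$ satisfies
\begin{equation}\label{eq:phi}
\Delta\phi=\nabla u\ \text{ in }\Omega,\qquad \phi=0\ \text{ on }\cO .
\end{equation}
At infinity $\phi=O(|x|^{3-d})$, while $u$ and $\nabla\phi$ are $O(|x|^{2-d})$. Since $d\ge5$, both $u$ and $\nabla\phi$ are square integrable.

\begin{de}[The functional $J$]
We set
\[
\cE(\cO):=\int_\Omega|\nabla\phi|^2\,dx,\qquad J(\cO):=|\cO|+2\,\cE(\cO).
\]
\end{de}

We shall see that the resonances determine $J$. This functional takes the place of the volume in our argument.

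\subsection{Main results}\label{sec:main}

\begin{theorem}\label{th:main}
Let $d\equiv1\pmod4$, $d\ge5$. If $\cO\subset\R^d$ is an obstacle with $\Res(\cO)=\Res(B_\rho)$, then $\cO$ is a translate of $B_\rho$.
\end{theorem}

This follows from two inequalities in which the ball is extremal. The first holds in all odd dimensions $d\geq5$.

\begin{theorem}\label{th:J}
Let $\cO$ be an obstacle.
\begin{enumerate}
\item[(a)] The number $J(\cO)$ is determined by $\Res(\cO)$.
\item[(b)] One has $J(\cO)\le J(B_{r(\cO)})=\frac{3d-4}{d-4}|B_{r(\cO)}|$, with equality only if $\cO$ is a ball.
\end{enumerate}
\end{theorem}

The second concerns the negative imaginary axis. For $d\equiv1\pmod 4$, let $-i\sigma_d$ be the resonance of $B_1$ on that axis which is closest to the origin (see Lemma \ref{lem:ball}).

\begin{theorem}\label{th:FK}
Let $d\equiv1\pmod4$, $d\ge5$. Every obstacle $\cO\subset\R^d$ has a resonance $-is$ with $0<s\le\sigma_d/r(\cO)$.
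\end{theorem}

If $\Res(\cO)=\Res(B_\rho)$, then Theorem \ref{th:J} bounds the capacity of $\cO$ from below and Theorem \ref{th:FK} bounds it from above. The two bounds coincide, which puts us in the equality case of Theorem \ref{th:J}(b).

\begin{remark}[Only two numbers are used]
The proof shows that in these dimensions the ball is already characterized by the value of $J$ together with the position of its first purely imaginary resonance.
\end{remark}

\subsection{Discussion}
The question above is an exterior version of the problem of Kac \cite{Kac}; the survey \cite{DH} covers both. The works closest to ours are \cite{HZ} and \cite{Chr}. Both use \eqref{eq:fact} to identify heat coefficients that are determined by the resonances, and then apply an inequality for integrals of curvature. Christiansen points out that the determinant contains one unknown constant under the Neumann condition and two under the Dirichlet condition, and this is one reason why her argument covers all odd dimensions. In a different direction, Zelditch \cite{Zel} recovers certain symmetric analytic planar obstacles, within their own class, from wave invariants.

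From \cite{HZ,Chr} we take the idea of examining the polynomial in \eqref{eq:fact} at both low and high energy. We expand one order further at low energy, and we use no curvature invariants.

The other tools are classical. Producing imaginary resonances by following an eigenvalue of $S(is)$ as $s$ grows is due to Lax and Phillips \cite{LP}. Comparing the level sets of $u$ with those of a ball goes back to P\'olya and Szeg\H o \cite{PS}. Identifying the minimizer of an interaction energy by convexity and an explicit potential is a familiar method for attractive--repulsive energies; see \cite{Lop,FM}. The energy that arises here is not convex, because its kernel grows exponentially. We deal with this by projecting onto subspaces of codimension four, where the Riesz rearrangement inequality becomes available.

\medskip
\paragraph{\emph{Organization of the paper}}
Section \ref{sec:det} contains the formulas for the scattering determinant and the proof of Theorem \ref{th:J}(a). Theorem \ref{th:J}(b) is proved in Section \ref{sec:J}, and the energy inequality in Section \ref{sec:energy}. Theorems \ref{th:FK} and \ref{th:main} are deduced in Section \ref{sec:proofs}. Section \ref{sec:ex} checks the constants on an example.

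\section{Formulas for the scattering determinant}\label{sec:det}

\subsection{The free kernels}
For odd $n\ge1$ and $r=|x|$, $x\in\R^n$, let
\begin{equation}\label{eq:G}
G^n_s(r):=\Big(-\frac1{2\pi r}\del_r\Big)^{\frac{n-1}2}\frac{e^{-sr}}{2s}.
\end{equation}
This is a fundamental solution of $s^2-\Delta$ in $\R^n$, and it is entire in $s$ if $n\ge3$. For $s>0$ it is positive and strictly decreasing in $r$, with Fourier transform $(|\xi|^2+s^2)^{-1}$. We also need the smooth radial function
\[
D^n_s(x):=\gamma_n\,s^{n-2}\int_{\Sp^{n-1}}e^{s\,\omega\cdot x}\,d\omega,\qquad \gamma_n:=\frac1{2(2\pi)^{n-1}},
\]
where $\Sp^0=\{\pm1\}$ carries counting measure. For $s>0$ it is positive and increases to $+\infty$ with $r$. Stone's formula \cite[\S3.1]{DZ} reads
\begin{equation}\label{eq:stone}
G^n_{-s}=G^n_s-(-1)^{\frac{n-1}2}D^n_s .
\end{equation}
Hence, for $s>0$:
\begin{itemize}
\item if $n\equiv1\pmod4$, then $G^n_{-s}$ is strictly decreasing in $r$ and tends to $-\infty$;
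\item if $n\equiv3\pmod4$, then $G^n_{-s}>0$.
\end{itemize}
Applying the operator in \eqref{eq:G} twice and using the radial equation, we get
\begin{equation}\label{eq:rec}
(2\pi r)^2\,G^{n+4}_s=s^2G^n_s-\frac nr\,\del_rG^n_s .
\end{equation}
We drop the superscript when $n=d$.

\subsection{The ball}
Let $n\equiv1\pmod4$, $n\geq 5$. The function $G^n_{-1}$ decreases strictly from $+\infty$ to $-\infty$, so it has exactly one zero $\sigma_n>0$. Since $G^n_{-s}(1)=s^{n-2}G^n_{-1}(s)$, the number $\sigma_n$ is also the only $s>0$ with $G^n_{-s}(1)=0$. This notation agrees with that of Section \ref{sec:main}:

\begin{lemma}\label{lem:ball}
If $d\equiv1\pmod4$, then the smallest $s>0$ with $-is\in\Res(B_\rho)$ is $\sigma_d/\rho$.
\end{lemma}

\begin{proof}
By scaling we may take $\rho=1$. By separation of variables, the resonances are the zeros of the Hankel functions $H^{(1)}_{\ell+d/2-1}$, $\ell=0,1,2,\dots$. Thus $-is$ is a resonance exactly when $G^{d+2\ell}_{-s}(1)=0$ for some $\ell$. For odd $\ell$ this has no solution $s>0$, and for even $\ell$ it means $s=\sigma_{d+2\ell}$.

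It remains to see that $\sigma_{n+4}>\sigma_n$. At $r=\sigma_{n+4}$, formula \eqref{eq:rec} gives $G^n_{-1}(r)=\frac nr\del_rG^n_{-1}(r)<0$, and therefore $r>\sigma_n$.
\end{proof}

\subsection{The scattering matrix}
Let $V_s\colon H^{-1/2}(\del\cO)\to H^{1/2}(\del\cO)$ be the single layer operator with kernel $G_s(x-y)$, and let $\langle\cdot,\cdot\rangle$ be the bilinear pairing between these two spaces. The family $V_s$ is entire in $s$. For $s\ge0$ it is symmetric and coercive, hence invertible \cite{McL}. Note that $V_0\mu=1$.

Represent the wave scattered from $e^{i\lambda\omega\cdot x}$ as a single layer potential and take its far field. At $\lambda=is$ this gives the standard formula
\begin{equation}\label{eq:S}
S(is)=I-(-1)^{\frac{d-1}2}A_s,\qquad
A_s(\theta,\omega)=\gamma_d\,s^{d-2}\big\langle e^{s\,\theta\cdot x},\,V_s^{-1}e^{-s\,\omega\cdot x}\big\rangle ,
\end{equation}
where $A_s(\theta,\omega)$ is the integral kernel of $A_s$. It is valid for $s>0$, and for complex $s$ near $0$.

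\begin{lemma}\label{lem:low}
As $\lambda\to0$,
\begin{equation}\label{eq:low}
\log\tau(\lambda)=-i\gamma_d|\Sp^{d-1}|\,\lambda^{d-2}\Big(\Capa(\cO)-\frac4d\,\cE(\cO)\,\lambda^2\Big)+O(\lambda^{d+1}).
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $s^{2-d}A_s$ is smooth in $(\theta,\omega)$, uniformly for small $s$. So the trace norm of $A_s$ is $O(s^{d-2})$. Since $2(d-2)\ge d+1$,
\begin{equation}\label{eq:logtr}
\log\tau(is)=-(-1)^{\frac{d-1}2}\tr A_s+O(s^{d+1}).
\end{equation}

By \eqref{eq:G}, the Taylor expansion of $V_s$ is $V_0-s^2W+O(s^3)$, where $W$ has the kernel $r^2G_0/(2(d-4))=G_0*G_0$. As $u=G_0*\mu$, we have $\langle W\mu,\mu\rangle=\int_{\R^d}u^2$. Writing $T:=V_0^{-1}$, we have $V_s^{-1}=T+s^2TWT+O(s^3)$ and $T1=\mu$. The terms of first order in $s$ cancel by the symmetry of $T$, and we find
\[
\big\langle e^{s\,\omega\cdot x},V_s^{-1}e^{-s\,\omega\cdot x}\big\rangle=\Capa(\cO)+s^2c(\omega)+O(s^3),
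\]
where $c$ is the quadratic form
\[
c(\omega):=|\omega|^2\int_{\R^d}u^2\,dx+\int(\omega\cdot x)^2\,d\mu-\big\langle\omega\cdot x,\,T(\omega\cdot x)\big\rangle .
\]

We claim that $c(e_j)=4\int|\nabla\phi_j|^2$ for each coordinate vector $e_j$. First, $h_j=G_0*(Tx_j)$, so that
\[
\int_{\R^d}|\nabla h_j|^2=\langle x_j,Tx_j\rangle,\qquad \int_{\R^d}\nabla h_j\cdot\nabla\phi_j=\langle\phi_j,Tx_j\rangle=0 .
\]
Second,
\[
\int_{\R^d}|\nabla(x_ju)|^2=\int_{\R^d}u^2+\int_{\R^d}\nabla u\cdot\nabla(x_j^2u)=\int_{\R^d}u^2+\int x_j^2\,d\mu .
\]
In these integrations by parts the boundary terms on $|x|=R$ are $O(R^{4-d})$. Since $x_ju=h_j+2\phi_j$, the claim follows.

Consequently the mean of $c$ over $\Sp^{d-1}$ is $\frac1d\sum_jc(e_j)=\frac4d\cE(\cO)$, and
\[
\tr A_s=\gamma_d|\Sp^{d-1}|\,s^{d-2}\Big(\Capa(\cO)+\frac4d\,\cE(\cO)\,s^2\Big)+O(s^{d+1}).
\]
Insert this into \eqref{eq:logtr} and put $\lambda=is$.
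\end{proof}

\subsection{Proof of Theorem \ref{th:J}(a)}
Let $\cO_1$ and $\cO_2$ have the same resonances. By \eqref{eq:fact}, $p:=\log\tau_1-\log\tau_2$ is a polynomial. Because
\[
2\pi(2\pi)^{-d}|B_1|=\tfrac2d\,\gamma_d|\Sp^{d-1}|,
\]
the Weyl law \eqref{eq:weyl} shows that $p$ has degree at most $d$ and that its coefficient of $\lambda^d$ is
\[
-i\gamma_d|\Sp^{d-1}|\cdot\tfrac2d\big(|\cO_1|-|\cO_2|\big).
\]
By Lemma \ref{lem:low}, the same coefficient is
\[
i\gamma_d|\Sp^{d-1}|\cdot\tfrac4d\big(\cE(\cO_1)-\cE(\cO_2)\big).
\]
Equating the two gives $J(\cO_1)=J(\cO_2)$.\qed

\section{An upper bound for $J$}\label{sec:J}
In this section we bound $J$ by the integral of an increasing function of $u$, and then compare level sets. We write
\[
q:=\frac d{d-2},\qquad\text{so that}\qquad 1<q<2,\qquad \frac{q}{q-1}=\frac d2 .
\]

\subsection{Two bounds for $\cE$}
For $\psi\in C_c^\infty(\Omega;\R^d)$, equation \eqref{eq:phi} gives $\int\nabla\phi:\nabla\psi=\int u\dv\psi$. Hence
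\[
\int_\Omega\big(2u\dv\psi-|\nabla\psi|^2\big)=\cE(\cO)-\int_\Omega|\nabla\phi-\nabla\psi|^2 .
\]
The field $\phi$ vanishes on $\del\cO$ and is $O(|x|^{3-d})$, so it is a limit of such fields $\psi$ in the Dirichlet norm. Therefore
\begin{equation}\label{eq:var}
\cE(\cO)=\int_\Omega u\dv\phi=\sup_{\psi\in C_c^\infty(\Omega;\R^d)}\int_\Omega\big(2u\dv\psi-|\nabla\psi|^2\big).
\end{equation}

\begin{lemma}\label{lem:E}
One has
\[
\cE(\cO)\le\int_\Omega u^2\,dx\qquad\text{and}\qquad \cE(\cO)\le\frac d4\int_\Omega\big(u^2-u^{2q}\big)\,dx .
\]
For a ball $B$, all three quantities are equal to $\frac d{d-4}|B|$.
\end{lemma}

\begin{proof}
By Plancherel's theorem $\int(\dv\psi)^2\le\int|\nabla\psi|^2$. Together with \eqref{eq:var}, this gives the first bound.

For the second, let $f(t):=\frac12(t-t^q)$. On $(0,1)$ we have
\[
f>0,\qquad 1-2f'=q\,t^{q-1},\qquad -f''=\tfrac12q(q-1)\,t^{q-2}>0 .
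\]
Below, $f$ and its derivatives are evaluated at $u$. Write $\psi=fX$ with $X\in C_c^\infty(\Omega;\R^d)$. Since $\Delta f(u)=f''|\nabla u|^2$ in $\Omega$, the usual ground state substitution gives
\[
\int|\nabla\psi|^2=\int\Big(f^2|\nabla X|^2-ff''\,|\nabla u|^2|X|^2\Big).
\]
Integrating by parts twice,
\[
\int u\dv\psi=-\int f\,X\cdot\nabla u=\int\Big(f^2\dv X-f(1-2f')\,X\cdot\nabla u\Big).
\]
Thus the integral in the supremum in \eqref{eq:var} equals
\[
\int f^2\big(2\dv X-|\nabla X|^2\big)+\int f\Big(-2(1-2f')\,X\cdot\nabla u+f''\,|\nabla u|^2|X|^2\Big).
\]
In the first integral, $2\dv X-|\nabla X|^2=d-|\nabla X-I|^2\le d$. In the second, we maximize over the value of $|X|\,|\nabla u|$ and see that the bracket is at most
\[
\frac{(1-2f')^2}{-f''}=\frac{2q}{q-1}\,u^q=d\,u^q .
\]
The total is therefore at most $d\int_\Omega f\,(f+u^q)=\frac d4\int_\Omega(u^2-u^{2q})$.

Finally, for $B_1$ we have $u=|x|^{2-d}$ and $\phi=\frac12x\big(|x|^{2-d}-|x|^{-d}\big)$ in $\Omega$. So $\dv\phi=u$, and \eqref{eq:var} gives $\cE(B_1)=\int_\Omega u^2=\frac d{d-4}|B_1|$. Also $\int_\Omega u^{2q}=|B_1|$, which gives the same value for the third quantity. Other balls follow by scaling and translation.
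\end{proof}

\subsection{Proof of Theorem \ref{th:J}(b)}
Let
\[
F(t):=t^2+\frac d4\big(t^2-t^{2q}\big).
\]
Then $F(0)=0$ and $F(1)=1$. Since $\frac d2(q-1)=q$, for $0<t\le1$ we have
\[
F'(t)=t\Big(2+\frac d2-\frac{dq}2\,t^{2q-2}\Big)\ge(2-q)\,t>0 .
\]
Adding the two bounds of Lemma \ref{lem:E}, and using $u=1$ on $\cO$, we obtain
\begin{equation}\label{eq:layer}
J(\cO)\le\int_{\R^d}F(u)\,dx=\int_0^1F'(t)\,\big|\{u\ge t\}\big|\,dt .
\end{equation}
For a ball this is an equality, and $J(B)=\frac{3d-4}{d-4}|B|$.

We now use the isocapacitary inequality: the capacity of a compact set is at least that of the ball of the same volume, and an obstacle attains equality only if it is a ball \cite{PS,DMM}. The test function $\min(u/t,1)$ shows that $\Capa(\{u\ge t\})\le\Capa(\cO)/t$. Hence
\begin{equation}\label{eq:level}
\big|\{u\ge t\}\big|\le t^{-q}\,|B_{r(\cO)}|,\qquad 0<t<1,
\end{equation}
and the right-hand side is the volume of the corresponding level set for $B_{r(\cO)}$. With \eqref{eq:layer}, this proves $J(\cO)\le J(B_{r(\cO)})$.

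If equality holds, then, as $F'>0$, \eqref{eq:level} is an equality for almost every $t$. Letting $t\uparrow1$ through such values gives $|\cO|=|B_{r(\cO)}|$. So $\cO$ attains equality in the isocapacitary inequality and is a ball.\qed

\section{An energy inequality}\label{sec:energy}
In this section $d\equiv1\pmod4$, and we abbreviate
\[
\sigma:=\sigma_d,\qquad n:=d-4,\qquad k:=G^n_{-\sigma}.
\]
Note that $n\equiv1\pmod 4$ as well, so $k=G^n_\sigma-D^n_\sigma$ is strictly decreasing. Our goal is the following result.

\begin{prop}\label{prop:energy}
Let $\nu$ be a compactly supported probability measure on $\R^d$ with $\iint G_0(x-y)\,d\nu\,d\nu<\infty$. Then
\[
Q(\nu):=\iint\big(G_0-G_{-\sigma}\big)(x-y)\,d\nu(x)\,d\nu(y)\ \ge\ \frac1{\Capa(B_1)} .
\]
\end{prop}

\subsection{Projection onto subspaces}
For real, compactly supported $\eta\in L^2(\R^n)$ define
\begin{align}
I(\eta)&:=\int\eta^2-\sigma^2\iint k(x-y)\,\eta(x)\eta(y)\,dx\,dy\label{eq:I1}\\
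&\phantom{:}=\frac1{(2\pi)^n}\int\frac{|\xi|^2\,|\hat\eta(\xi)|^2}{|\xi|^2+\sigma^2}\,d\xi+\gamma_n\sigma^{n}\int_{\Sp^{n-1}}L_\eta(\omega)L_\eta(-\omega)\,d\omega,\label{eq:I2}
\end{align}
where $L_\eta(\omega):=\int e^{\sigma\omega\cdot x}\eta(x)\,dx$. The second line follows from $k=G^n_\sigma-D^n_\sigma$. We define $L_\nu$ in the same way for measures.

Let $\mathbb E$ denote the average over $n$-dimensional linear subspaces $Y\subset\R^d$ with respect to the rotation invariant probability measure. Let $\nu_Y$ be the image of $\nu$ under the orthogonal projection onto $Y$, which we identify isometrically with $\R^n$.

\begin{lemma}\label{lem:proj}
For almost every $Y$, the measure $\nu_Y$ has a density in $L^2(Y)$, and
\[
Q(\nu)=\kappa\,\sigma^2\;\mathbb E\,I(\nu_Y),\qquad \kappa:=\frac{|\Sp^{d-1}|}{(2\pi)^4|\Sp^{n-1}|}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:stone}, $G_0-G_{-\sigma}=(G_0-G_\sigma)+D_\sigma$. Hence
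\begin{equation}\label{eq:Q}
Q(\nu)=\frac{\sigma^2}{(2\pi)^d}\int_{\R^d}\frac{|\xi|^2\,|\hat\nu(\xi)|^2}{|\xi|^2+\sigma^2}\,\frac{d\xi}{|\xi|^4}+\gamma_d\,\sigma^{d-2}\int_{\Sp^{d-1}}L_\nu(\omega)L_\nu(-\omega)\,d\omega,
\end{equation}
and both terms are finite. For any measurable $w\ge0$, rotation invariance and polar coordinates give
\[
\int_{\Sp^{d-1}}w=\frac{|\Sp^{d-1}|}{|\Sp^{n-1}|}\,\mathbb E\int_{\Sp^{d-1}\cap Y}w,
\qquad
\int_{\R^d}w(\xi)\,\frac{d\xi}{|\xi|^4}=\frac{|\Sp^{d-1}|}{|\Sp^{n-1}|}\,\mathbb E\int_Yw .
\]
The restrictions of $\hat\nu$ and $L_\nu$ to $Y$ are $\widehat{\nu_Y}$ and $L_{\nu_Y}$. Since $|\hat\nu|\le1$, the finiteness of the first term in \eqref{eq:Q} shows that $\widehat{\nu_Y}\in L^2(Y)$ for almost every $Y$. The formula follows on comparing \eqref{eq:Q} with \eqref{eq:I2}, using $\gamma_d=(2\pi)^{-4}\gamma_n$ and $\sigma^{d-2}=\sigma^2\sigma^n$.
\end{proof}

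\subsection{The potential of the extremal profile}
Let $p(x):=(1-|x|^2)_+$ on $\R^n$. Up to a constant factor, this is the projection of the uniform measure on $\Sp^{d-1}$.

\begin{lemma}\label{lem:pot}
The function $\Phi:=p-\sigma^2\,k*p$ equals $2n/\sigma^2$ for $|x|\le1$, and is at least $2n/\sigma^2$ everywhere.
\end{lemma}

\begin{proof}
Let $j(|x|)$ be the mean of $e^{\sigma\omega\cdot x}$ over $\omega\in\Sp^{n-1}$. Away from the origin $\Delta k=\sigma^2k$. The mean value property for this equation, together with the symmetry between $|x|$ and $a$, gives for $|x|\ne a$
\begin{equation}\label{eq:mean}
\frac1{|\Sp^{n-1}|}\int_{\Sp^{n-1}}k(x-a\omega)\,d\omega=j\big(\min(a,|x|)\big)\,k\big(\max(a,|x|)\big).
\end{equation}

Let $\mathbf 1$ be the indicator function of the unit ball in $\R^n$, and let $\delta_\Sp$ be surface measure on its boundary. We have $(\sigma^2-\Delta)k=\delta_0$ and $\Delta p=-2n\mathbf 1+2\delta_\Sp$. Therefore
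\[
\Phi=-k*\Delta p=2n\,k*\mathbf 1-2\,k*\delta_\Sp .
\]
For $|x|<1$, formula \eqref{eq:mean} and the divergence theorem give
\[
k*\delta_\Sp(x)=|\Sp^{n-1}|\,j(|x|)\,k(1),\qquad \sigma^2\,k*\mathbf 1(x)=1+|\Sp^{n-1}|\,j(|x|)\,k'(1).
\]
Thus
\[
\Phi(x)=\frac{2n}{\sigma^2}+\frac{2|\Sp^{n-1}|}{\sigma^2}\,j(|x|)\,\big(nk'(1)-\sigma^2k(1)\big).
\]
By \eqref{eq:rec}, the last bracket equals $-(2\pi)^2G^d_{-\sigma}(1)$, which is zero by the definition of $\sigma$.

For $|x|>1$, formula \eqref{eq:mean} gives
\[
\Phi(x)=-\sigma^2k(|x|)\int p(y)\,j(|y|)\,dy ,
\]
and this increases with $|x|$ because $k$ decreases. Since $\Phi$ is continuous, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:energy}}
Let $\eta\in L^2(\R^n)$ be a compactly supported probability density, and let $\eta_0:=p/\!\int p$. We show that $I(\eta)\ge I(\eta_0)$.

Let $\eta^*$ be the symmetric decreasing rearrangement of $\eta$. Both functions are supported in some ball $|x|\le R$. Choose a constant $C$ such that $k(r)+C\ge0$ for $r\le2R$. The Riesz rearrangement inequality \cite[Th.~3.7]{LL} states that
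\[
\iint a(x)\,b(x-y)\,c(y)\,dx\,dy\le\iint a^*(x)\,b^*(x-y)\,c^*(y)\,dx\,dy
\]
for non-negative functions $a,b,c$ vanishing at infinity. We apply it with $a=c=\eta$ and $b=(k+C)_+=b^*$. Rearrangement preserves the $L^1$ and $L^2$ norms, so \eqref{eq:I1} gives
\[
I(\eta)\ge I(\eta^*).
\]

Next, $\zeta:=\eta^*-\eta_0$ is an even function. So $L_\zeta(-\omega)=L_\zeta(\omega)$, and $I(\zeta)\ge0$ by \eqref{eq:I2}. Moreover $\int\Phi\zeta\ge0$ by Lemma \ref{lem:pot}, since $\eta^*$ and $\eta_0$ are probability densities and $\Phi$ takes its minimum value on the support of $\eta_0$. Hence
\[
I(\eta^*)=I(\eta_0)+\frac2{\int p}\int\Phi\,\zeta+I(\zeta)\ge I(\eta_0).
\]

It remains to evaluate the constant. We have
\[
I(\eta_0)=\frac{2n}{\sigma^2\int p},\qquad \int p=\frac{2|\Sp^{n-1}|}{n(n+2)},\qquad |\Sp^{d-1}|=\frac{(2\pi)^2|\Sp^{n-1}|}{n(n+2)} .
\]
By Lemma \ref{lem:proj},
\[
Q(\nu)\ge\kappa\,\sigma^2I(\eta_0)=\frac{n}{(2\pi)^2|\Sp^{n-1}|}=\frac1{(d-2)|\Sp^{d-1}|}=\frac1{\Capa(B_1)} .\qed
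\]

\section{Rigidity of the ball}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:FK}}
By scaling we may assume $r(\cO)=1$. Let $\sigma=\sigma_d$. The probability measure $\nu:=\mu/\Capa(\cO)$ satisfies
\[
\iint G_0(x-y)\,d\nu\,d\nu=\frac1{\Capa(\cO)}=\frac1{\Capa(B_1)} .
\]
So Proposition \ref{prop:energy} gives $\iint G_{-\sigma}(x-y)\,d\nu\,d\nu\le0$. Let $D_s$ also denote the operator on $\del\cO$ with kernel $D_s(x-y)$. By \eqref{eq:stone}, the last inequality says that
\begin{equation}\label{eq:test}
\langle D_\sigma\mu,\mu\rangle\ge\langle V_\sigma\mu,\mu\rangle .
\end{equation}

For $0\le s\le\sigma$ define
\[
m(s):=\sup\frac{\langle D_s\varphi,\varphi\rangle}{\langle V_s\varphi,\varphi\rangle},
\]
the supremum being taken over real $\varphi\in H^{-1/2}(\del\cO)\setminus\{0\}$. Both operators depend continuously on $s$ in norm and $V_s$ is coercive, so $m$ is continuous. We have $m(0)=0$, and $m(\sigma)\ge1$ by \eqref{eq:test}. Hence $m(s)=1$ for some $s\in(0,\sigma]$.

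The operator $V_s^{-1}D_s$ is compact, and it is self-adjoint for the inner product $\langle V_s\cdot,\cdot\rangle$. So $1$ is one of its eigenvalues: there is $\varphi\ne0$ with $D_s\varphi=V_s\varphi$. Put $a(\omega):=\langle e^{s\,\omega\cdot x},\varphi\rangle$. Then
\[
D_s\varphi(x)=\gamma_d\,s^{d-2}\int_{\Sp^{d-1}}e^{-s\,\omega\cdot x}\,a(\omega)\,d\omega .
\]
In particular $a\neq0$, because $V_s\varphi\ne0$. By \eqref{eq:S},
\[
(A_sa)(\theta)=\big\langle e^{s\,\theta\cdot x},V_s^{-1}D_s\varphi\big\rangle=a(\theta).
\]
Since $d\equiv1\pmod4$, this means that $S(is)a=0$. Thus $\tau(is)=0$, and $-is$ is a resonance by \eqref{eq:fact}.\qed

\subsection{Proof of Theorem \ref{th:main}}
Suppose that $\Res(\cO)=\Res(B_\rho)$. By Theorem \ref{th:FK}, the ball $B_\rho$ has a resonance $-is$ with $0<s\le\sigma_d/r(\cO)$. Lemma \ref{lem:ball} gives $s\ge\sigma_d/\rho$, and so $r(\cO)\le\rho$. By Theorem \ref{th:J},
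\[
J(B_\rho)=J(\cO)\le J(B_{r(\cO)})\le J(B_\rho).
\]
Both inequalities must be equalities. The first then shows that $\cO$ is a ball, and the second that its radius is $\rho$.\qed

\section{An example}\label{sec:ex}
The argument depends on the sign and the size of the factor $2$ in $J=|\cO|+2\cE$, so we check Lemma \ref{lem:low} on the unit ball in $\R^5$. On spherical harmonics of degrees $0$ and $1$, the eigenvalues of $S(\lambda)$ are
\[
e^{-2i\lambda}\,\frac{1+i\lambda}{1-i\lambda}\qquad\text{and}\qquad e^{-2i\lambda}\,\frac{3+3i\lambda-\lambda^2}{3-3i\lambda-\lambda^2},
\]
with multiplicities $1$ and $5$. Higher degrees contribute $O(\lambda^7)$ to $\log\tau$. Therefore
\[
\log\tau(\lambda)=-2i\Big(\frac{\lambda^3}3-\frac{\lambda^5}5\Big)-5\cdot\frac{2i\lambda^5}{45}+O(\lambda^7)=-\frac{2i}3\lambda^3+\frac{8i}{45}\lambda^5+O(\lambda^7).
\]
This agrees with \eqref{eq:low}, because $\gamma_5|\Sp^4|=1/(12\pi^2)$, $\Capa(B_1)=8\pi^2$ and $\cE(B_1)=8\pi^2/3$.

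The constant $\sigma_d$ of Theorem \ref{th:FK} is the real root of a Bessel polynomial. The first three cases are:
\begin{center}
\begin{tabular}{c l c}\toprule
$d$ & equation & $\sigma_d$\\ \midrule
$5$ & $\sigma-1=0$ & $1$\\
$9$ & $\sigma^3-6\sigma^2+15\sigma-15=0$ & $2.322\ldots$\\
$13$ & $\sigma^5-15\sigma^4+105\sigma^3-420\sigma^2+945\sigma-945=0$ & $3.646\ldots$\\ \bottomrule
\end{tabular}
\end{center}

\appendix
\section{The remaining odd dimensions}\label{app}
Theorem \ref{th:J} does not depend on the residue of $d$ modulo $4$, and it has the following immediate consequence.

\begin{cor}
Let $d\ge5$ be odd and suppose that $\Res(\cO)=\Res(B_\rho)$. Then either $\cO$ is a translate of $B_\rho$, or $\Capa(\cO)>\Capa(B_\rho)$.
\end{cor}

For $d\equiv3\pmod4$ we have not been able to exclude the second alternative. In these dimensions the first imaginary resonance of $B_1$ is $-i\sigma_{d+2}$, and it belongs to the spherical harmonics of degree one. It would suffice to prove Theorem \ref{th:FK} with $\sigma_{d+2}$ in place of $\sigma_d$. However, the kernel $G_{-s}$ is now positive, so a measure of non-positive energy has to change sign, and the rearrangement step of Section \ref{sec:energy} does not apply to it. We leave this case open.

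\begin{thebibliography}{99}

\bibitem{Chr} T.~J. Christiansen, Resonances and balls in obstacle scattering with Neumann boundary conditions, \emph{Inverse Probl. Imaging} 2 (2008), 335--340; arXiv:0801.0660.

\bibitem{DH} K. Datchev and H. Hezari, Inverse problems in spectral geometry, in \emph{Inside Out II}, MSRI Publications 60, 2012; arXiv:1108.5755.

\bibitem{DMM} G. De Philippis, M. Marini and E. Mukoseeva, The sharp quantitative isocapacitary inequality, \emph{Rev. Mat. Iberoam.} 37 (2021), 2191--2228.

\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical Theory of Scattering Resonances}, Graduate Studies in Mathematics 200, AMS, 2019.

\bibitem{FM} R.~L. Frank and R.~W. Matzke, Minimizers for an aggregation model with attractive--repulsive interaction, \emph{Arch. Ration. Mech. Anal.} 249 (2025).

\bibitem{HZ} A. Hassell and M. Zworski, Resonant rigidity of $S^2$, \emph{J. Funct. Anal.} 169 (1999), 604--609.

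\bibitem{Kac} M. Kac, Can one hear the shape of a drum?, \emph{Amer. Math. Monthly} 73 (1966), 1--23.

\bibitem{LP} P.~D. Lax and R.~S. Phillips, Decaying modes for the wave equation in the exterior of an obstacle, \emph{Comm. Pure Appl. Math.} 22 (1969), 737--787.

\bibitem{LL} E.~H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Graduate Studies in Mathematics 14, AMS, 2001.

\bibitem{Lop} O. Lopes, Uniqueness and radial symmetry of minimizers for a nonlocal variational problem, \emph{Commun. Pure Appl. Anal.} 18 (2019), 2265--2282.

\bibitem{McL} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.

\bibitem{Mel} R.~B. Melrose, Weyl asymptotics for the phase in obstacle scattering, \emph{Comm. Partial Differential Equations} 13 (1988), 1431--1439.

\bibitem{PS} G. P\'olya and G. Szeg\H o, \emph{Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, 1951.

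\bibitem{Zel} S. Zelditch, The inverse resonance problem for $\mathbb Z_2$-symmetric analytic obstacles in the plane, arXiv:math/0202075.

\bibitem{Zw} M. Zworski, Poisson formulae for resonances, \emph{S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles} 1996--1997, Exp. XIII, \'Ecole Polytechnique.

\end{thebibliography}

\end{document}
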